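# A short proof that the Connes–Kasparov isomorphism is equivalent to Vogan's theorem in K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradd, Higson and Yuncken proved that the Connes–Kasparov isomorphism for real reductive groups is equivalent to the invertibility of the matrix of $K$-multiplicities of tempiric representations. We give a short proof that uses neither a deformation of groups nor Knapp–Stein operators. We describe $C^*_r(G)$ over the closed Weyl chamber by gluing conditions that come from induction in stages. The representations of the motion group satisfy the same conditions, which gives a homomorphism $C^*(G_0)\to C^*_r(G)$. An estimate on finite matrices shows that it induces the Connes–Kasparov map.

## 1. Introduction

Real reductive groups are understood in the sense of [V81, §0.1], as in [BHY]. They may be disconnected and may have noncompact center. Let $K$ be a maximal compact subgroup of such a group $G$. All choices of $K$ are conjugate.

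An irreducible tempered unitary representation is *tempiric* if its infinitesimal character is real. Let $R_{\rm tempiric}(G)$ be the free abelian group on the classes of tempiric representations. Define

$$\operatorname{mult}_G\colon R(K)\to R_{\rm tempiric}(G),\qquad \tau\mapsto\sum_\sigma[\sigma:\tau]\,\sigma ,$$

where $[\sigma:\tau]$ is the multiplicity of $\tau\in\widehat K$ in $\sigma|_K$. Let $\mu_G$ be the Connes–Kasparov morphism, whose definition is recalled in §4.

**Theorem** (Bradd–Higson–Yuncken [BHY]). *The following are equivalent.*

*(i) For every real reductive group $G$, the map $\mu_G$ is an isomorphism.*

*(ii) For every real reductive group $G$, the map $\operatorname{mult}_G$ is an isomorphism.*

Both statements are known to be true. For (i) see [Was, L, CEN, A19]. Statement (ii) follows from Vogan's theorem on minimal $K$-types [V07, Thm. 1.2]. The content of the theorem is the direct passage between them, and we use none of those results.

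### Previous work

The proof in [BHY] uses Connes's reformulation of (i) in terms of the deformation of $G$ to its Cartan motion group $G_0$. It shows that a rescaled infinitesimal character is continuous on the dual of the deformation, and uses this to filter the deformation algebra by the faces of the Weyl chamber. A uniform limit formula then identifies each subquotient with a mapping cone. The homomorphisms comparing $G_0$ with $G$ are defined on one face at a time, and the deformation holds them together.

A global embedding $C^*(G_0)\to C^*_r(G)$ was constructed for complex groups by Higson and Román [HR], and for real groups by Clare, Higson and Román [CHR]. The construction in [CHR] uses Knapp–Stein operators, detailed information about $R$-groups, and the limit formula. Afgoustidis and Clare [AC] compare this embedding with the maps of [BHY].

### What is new

1. Proposition 1 describes all of $C^*_r(G)$ by gluing conditions that are constant along each face. A global homomorphism $\alpha\colon C^*(G_0)\to C^*_r(G)$ follows at once.
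2. Proposition 2 proves $\mu_G=\alpha_*\circ\mu_{G_0}$ directly. The two Dirac operators act on the same Hilbert module and differ by finitely many constant matrices.

These replace the deformation, the continuity theorems for infinitesimal characters, the limit formula and Connes's reformulation. The representation theory we quote is the same classical input that [BHY] starts from.

The stratification by faces and the closing induction in §5 are ideas of [BHY]. The formula that characterizes $\alpha$ comes from [HR, BHY, CHR]. Using the Stone–Weierstrass theorem to determine $C^*_r(G)$ is a standard method; see [CCH]. Computing Dirac operators in principal series goes back to [PP, Was].

An appendix, not needed for the proof, obtains the deformation form of (i) from Proposition 1. The theorem is therefore proved in both formulations.

## 2. Notation and quoted results

### The chamber

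Write $\mathfrak g=\mathfrak k\oplus\mathfrak s$. Identify $\mathfrak s$ with its dual using the invariant form on $\mathfrak g$, and write $kX$ for $\operatorname{Ad}(k)X$. Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak s$ and a set $S$ of simple restricted roots. Let $C\subset\mathfrak a$ be the closed dominant chamber.

For $I\subseteq S$, let $C_I$ be the set of $\nu\in C$ at which exactly the simple roots in $I$ vanish. It is a convex cone homeomorphic to a Euclidean space, and $\overline{C_I}=\bigsqcup_{J\supseteq I}C_J$.

Let $P_I=M_IA_IN_I$ be the corresponding standard parabolic subgroup, so that $C_I$ is open in $\mathfrak a_I$. The group $M_I$ is real reductive, with maximal compact subgroup $K_I=K\cap M_I$. Every $K$-orbit in $\mathfrak s$ meets $C$ exactly once, and the stabilizer of each point of $C_I$ is $K_I$. See [Kn2, Ch. VII].

We have $G=M_S\times A_S$. The tempiric representations of $G$ are those of $M_S$, extended trivially on $A_S$. Hence $\operatorname{mult}_{M_S}=\operatorname{mult}_G$.

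### Induced representations

Let $T_I$ be a set of representatives of the tempiric representations of $M_I$. We regard the sets $T_I$ as disjoint. For $\sigma\in T_I$ and $\nu\in\mathfrak a_I$, realize

$$\pi_{\sigma,\nu}=\operatorname{Ind}_{P_I}^G(\sigma\otimes e^{i\nu})\quad\text{on}\quad H_\sigma=\operatorname{Ind}_{K_I}^K(\sigma|_{K_I}).$$

This is a space of functions on $K$, and $K$ acts by left translation.

Unitary parabolic induction preserves temperedness and finite length. If $\sigma$ has infinitesimal character $\lambda$, then $\pi_{\sigma,\nu}$ has infinitesimal character $\lambda+i\nu$ [Kn1, Prop. 8.22]. In particular, the Casimir element $\Omega$ acts by $c_\sigma-|\nu|^2$ for a constant $c_\sigma$.

Let $\eta\colon G\to\mathfrak a$ be the Iwasawa projection, defined by $g\in K\exp(\eta(g))N_\emptyset$. The definition of induction gives

$$(\pi_{\sigma,\nu}(g)\varphi)(k)=e^{-i\langle\nu,\eta(g^{-1}k)\rangle}\,(\pi_{\sigma,0}(g)\varphi)(k).\tag{1}$$

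The map $\eta$ is left $K$-invariant, and its derivative at the identity restricts to the orthogonal projection $\mathfrak s\to\mathfrak a$. Therefore

$$\frac{d}{dt}\Big|_{t=0}\langle\nu,\eta(\exp(-tX)k)\rangle=-\langle k\nu,X\rangle\qquad(X\in\mathfrak s).\tag{2}$$

The motion group is $G_0=K\ltimes\mathfrak s$. The Fourier transform identifies $C^*(G_0)$ with $C_0(\mathfrak s)\rtimes K$, with the group element $X\in\mathfrak s$ corresponding to the multiplier $e^{i\langle\,\cdot\,,X\rangle}$. Let $\rho_{\sigma,\nu}$ be the representation of this algebra on $H_\sigma$ in which $K$ acts by left translation and

$$(\rho_{\sigma,\nu}(h)\varphi)(k)=h(k\nu)\varphi(k)\qquad(h\in C_0(\mathfrak s)).$$

### Quoted results

Call a pair $(\sigma,\nu)$ *interior* if $\sigma\in T_I$ and $\nu\in C_I$ for the same $I$.

**(A) Reduction to real infinitesimal character.** *The representations $\pi_{\sigma,\nu}$ with $(\sigma,\nu)$ interior are irreducible and pairwise inequivalent. They exhaust the tempered dual, that is, the spectrum of $C^*_r(G)$.*

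See [V00, Cor. 3.5], which builds on [Kn1, Thm. 16.10], and see also [A21, proof of Thm. 3.5].

**(B) Finiteness.** *Each $K$-type occurs in only finitely many tempiric representations, and with finite multiplicity.*

This is already needed to define $\operatorname{mult}_G$. It follows by Frobenius reciprocity from two classical facts. Every tempiric representation is a summand of some $\operatorname{Ind}_{P_I}^G(\delta\otimes1)$ with $\delta$ in the discrete series [Kn1, Thm. 8.53 and Prop. 8.22]. Only finitely many discrete series of $M_I$ contain a given $K_I$-type, by a theorem of Harish-Chandra; see [Wal, §7.7].

Applying (B) to the groups $M_I$ and using Frobenius reciprocity again, we get

$$\sum_{I\subseteq S}\ \sum_{\sigma\in T_I}\dim\operatorname{Hom}_K(\tau,H_\sigma)<\infty\qquad(\tau\in\widehat K).\tag{3}$$

**(C) Kaplansky's Stone–Weierstrass theorem** [D, §11.1]. *Let $\mathcal A$ be a $C^*$-algebra that acts by compact operators in every irreducible representation. If these representations remain nonzero, irreducible and pairwise inequivalent on a $C^*$-subalgebra, then that subalgebra is all of $\mathcal A$.*

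We also use equivariant Bott periodicity, stated in §4.

## 3. The reduced $C^*$-algebra over the closed chamber

Let $I\subsetneq J$ and $\sigma\in T_I$. The unitary representation $\operatorname{Ind}_{P_I\cap M_J}^{M_J}(\sigma\otimes1)$ is tempered, has finite length, and has real infinitesimal character. Fix a decomposition of it as $\sigma_1\oplus\dots\oplus\sigma_m$ with $\sigma_j\in T_J$, repetitions allowed.

Send $\varphi\in H_\sigma$ to the function on $K$ whose value at $k$ is the function $l\mapsto\varphi(kl)$ on $K_J$. This defines a unitary

$$U=U_{\sigma,J}\colon H_\sigma\to H_{\sigma_1}\oplus\dots\oplus H_{\sigma_m}.$$

The proof rests on the observation that this one unitary works for both groups and for every $\nu\in\mathfrak a_J$:

$$U\pi_{\sigma,\nu}U^*=\bigoplus_j\pi_{\sigma_j,\nu},\qquad U\rho_{\sigma,\nu}U^*=\bigoplus_j\rho_{\sigma_j,\nu}.\tag{4}$$

The first identity is induction in stages [V81, Prop. 4.1.18], since $\nu$ is orthogonal to $\mathfrak a_I\cap\mathfrak m_J$. The second holds because $U$ commutes with left translations and $h(kl\nu)=h(k\nu)$ for $l\in K_J$.

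Writing $\mathcal K$ for compact operators, form the $C^*$-direct sum

$$\mathcal B=\bigoplus_{I\subseteq S}\ \bigoplus_{\sigma\in T_I}C_0\big(\overline{C_I},\mathcal K(H_\sigma)\big).$$

Let $\mathcal A\subseteq\mathcal B$ be the $C^*$-subalgebra of families $b=(b_\sigma)$ that satisfy the *gluing conditions*

$$U_{\sigma,J}\,b_\sigma(\nu)\,U_{\sigma,J}^*=\bigoplus_jb_{\sigma_j}(\nu)\qquad(I\subsetneq J,\ \sigma\in T_I,\ \nu\in C_J).\tag{5}$$

It is stable under pointwise multiplication by functions in $C_0(C)$.

**Proposition 1.** *The formulas $\pi(f)_\sigma(\nu)=\pi_{\sigma,\nu}(f)$ and $\alpha(f)_\sigma(\nu)=\rho_{\sigma,\nu}(f)$ define an isomorphism $\pi\colon C^*_r(G)\to\mathcal A$ and a $*$-homomorphism $\alpha\colon C^*(G_0)\to\mathcal A$.*

*Proof.* Let $f\in C_c^\infty(G)$ be left and right $K$-finite. Such functions are dense in $C^*_r(G)$. By (3), $\pi(f)$ consists of finitely many functions with values in finite matrices. They are continuous by (1). They vanish at infinity because

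$$\big|c_\sigma-|\nu|^2\big|\,\|\pi_{\sigma,\nu}(f)\|=\|\pi_{\sigma,\nu}(\Omega f)\|\le\|\Omega f\|_{L^1}.\tag{6}$$

So $\pi(f)\in\mathcal B$, and $\pi(f)\in\mathcal A$ by (4). By (A), $\pi$ extends to an isometric $*$-homomorphism $C^*_r(G)\to\mathcal A$.

Similarly, the products $hu$, with $h\in C_0(\mathfrak s)$ and $u$ a $K$-finite function on $K$, span a dense subspace of $C^*(G_0)$. By (3), $u$ acts on each $H_\sigma$ by a finite-rank operator, which is zero for all but finitely many $\sigma$. Multiplication by $h(k\nu)$ is norm-continuous in $\nu$ and vanishes at infinity. So $\alpha$ maps into $\mathcal B$, and into $\mathcal A$ by (4).

It remains to show that $\pi$ is onto. Every irreducible representation of $\mathcal A$ is contained in the restriction of an irreducible representation of $\mathcal B$ [D, 2.10.2], that is, of an evaluation $b\mapsto b_\sigma(\nu)$. By (5), it is then contained in a finite sum of evaluations at interior pairs. By (A), these evaluations are irreducible and pairwise inequivalent already on $\pi(C^*_r(G))$. They are therefore all the irreducible representations of $\mathcal A$, and (C) gives $\pi(C^*_r(G))=\mathcal A$. ∎

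From now on we identify $C^*_r(G)$ with $\mathcal A$. Thus

$$\alpha\colon C^*(G_0)\to C^*_r(G),\qquad \pi_{\sigma,\nu}\circ\alpha=\rho_{\sigma,\nu}.$$

The homomorphism $\alpha$ is nondegenerate, because its composition with every irreducible representation of $\mathcal A$ is nondegenerate. Its extension to multipliers sends each $k\in K$ to $k$.

## 4. The homomorphism $\alpha$ induces the Connes–Kasparov map

We recall Dirac induction in the form that needs no orientation or spin hypothesis. Its domain in degree $j\in\mathbb Z/2$ is

$$R_j=KK^K_j(\operatorname{Cliff}(\mathfrak s),\mathbb C).$$

This group is generated by finite-dimensional unitary $K$-modules $V$ equipped with an equivariant linear map $c\colon\mathfrak s\to\operatorname{End}V$ such that $c(X)^*=-c(X)$ and $c(X)^2=-|X|^2$. For $j=0$ the module is graded and $c(X)$ is odd. For $j=1$ it is ungraded.

Let $(X_a)$ be an orthonormal basis of $\mathfrak s$, acting on $C_c^\infty(G)$ by differentiating left translation. The Dirac operator is

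$$D=\sum_aX_a\otimes c(X_a)\quad\text{on the Hilbert }C^*_r(G)\text{-module}\quad E=(C^*_r(G)\otimes V)^K,$$

with core $(C_c^\infty(G)\otimes V)^K$. It is regular and self-adjoint, with compact resolvent. Put $\chi(x)=x(1+x^2)^{-1/2}$. The Connes–Kasparov morphism is defined by

$$\mu_G[V]=[E,\chi(D)]\in KK_j(\mathbb C,C^*_r(G))=K_j(C^*_r(G)).$$

Under the standard identification of $R_j$ with the equivariant $K$-homology of $G/K$, this is the assembly map; see [Ka2] and [BCH, §4]. In the spin case one takes $V$ to be the spinors tensored with a representation of $K$.

The same definition for $G_0$ gives a module $E_0$, an operator $D_0$, and a map $\mu_{G_0}$ with the same domain $R_j$. After Fourier transform, $D_0$ is multiplication by the function $\xi\mapsto ic(\xi)$ on $\mathfrak s$. Thus

$$\mu_{G_0}\colon R_j\to K_j(C_0(\mathfrak s)\rtimes K)=K^j_K(\mathfrak s)$$

is the Bott map. *Equivariant Bott periodicity* says that this map is an isomorphism, for any orthogonal representation of any compact group. See [Ka1, §5, Thm. 7] and [EP, §3].

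**Proposition 2.** *We have $\mu_G=\alpha_*\circ\mu_{G_0}$. Hence $\mu_G$ is an isomorphism if and only if $\alpha_*$ is.*

*Proof.* Fix $V$. Since $\alpha$ is nondegenerate and fixes $K$, we have $E_0\otimes_\alpha\mathcal A=E$. So $\mu_G[V]$ and $\alpha_*\mu_{G_0}[V]$ are represented by two operators on $E$, namely $F=\chi(D)$ and $F'=\chi(D_0)\otimes1$. It suffices to show that $F-F'$ is a compact operator on this Hilbert module.

The fiber of $E$ at $\pi_{\sigma,\nu}$ is $E_\sigma=(H_\sigma\otimes V)^K$. By (3), it is finite-dimensional, and it is zero for all but finitely many $\sigma$. Let $p$ be the family of orthogonal projections onto the spaces $E_\sigma$. For $h\in C_c(C)$, the family $hp$ belongs to $\mathcal B\otimes\operatorname{End}V$. It satisfies (5), because the unitaries $U$ are $K$-equivariant. So multiplication by $h$ is compact on $E$. The norm of an adjointable operator on $E$ is the supremum of its norms on the fibers. Hence such an operator is compact if, for each $\sigma$, its norm on the fiber tends to zero as $|\nu|\to\infty$.

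On the fiber at $(\sigma,\nu)$, the operator $D_0$ acts as multiplication by $ic(k\nu)$. Call this operator $L_\nu$, and note that $L_\nu^2=|\nu|^2$. By (1) and (2), on $K$-finite vectors we have

$$\pi_{\sigma,\nu}(X)=\pi_{\sigma,0}(X)+i\langle k\nu,X\rangle\qquad(X\in\mathfrak s).$$

So $D$ acts on the same fiber as $D_\sigma+L_\nu$, where $D_\sigma=\sum_a\pi_{\sigma,0}(X_a)\otimes c(X_a)$ is a Hermitian matrix independent of $\nu$.

Put $r=|\nu|$ and $w=L_\nu/r$, so that $w^2=1$. As $r\to\infty$,

$$\chi(D_\sigma+L_\nu)=\big(w+r^{-1}D_\sigma\big)\Big(r^{-2}+\big(w+r^{-1}D_\sigma\big)^2\Big)^{-1/2}=w+O(r^{-1}).$$

Likewise $\chi(L_\nu)=w+O(r^{-1})$. The difference tends to zero, so $F-F'$ is compact. ∎

## 5. Proof of the theorem

Call a $*$-homomorphism a *$K$-equivalence* if it induces isomorphisms on $K_0$ and $K_1$.

**Proposition 3.** *Suppose that $\operatorname{mult}_{M_I}$ is an isomorphism for every $I\subsetneq S$. Then $\alpha$ is a $K$-equivalence if and only if $\operatorname{mult}_G$ is an isomorphism.*

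*Proof.* List the subsets of $S$ as $I_1=S,I_2,\dots,I_n$, in order of non-increasing size. For $0\le r\le n$, the set $Z_r=C_{I_1}\cup\dots\cup C_{I_r}$ is closed in $C$. Define ideals

$$\mathcal J'_r=C_0(\mathfrak s\setminus KZ_r)\rtimes K,\qquad \mathcal J_r=\{b\in\mathcal A: b_\sigma(\nu)=0\text{ whenever }\nu\in Z_r\}.$$

They decrease from the whole algebras at $r=0$ to zero at $r=n$, and $\alpha(\mathcal J'_r)\subseteq\mathcal J_r$. We compute the map induced on the $r$-th subquotients. Put $I=I_r$ and

$$Q'_I=C(K/K_I)\rtimes K,\qquad Q_I=\bigoplus_{\sigma\in T_I}\mathcal K(H_\sigma).$$

Since $KC_I\cong C_I\times K/K_I$ as a $K$-space,

$$\mathcal J'_{r-1}/\mathcal J'_r\cong C_0(C_I)\otimes Q'_I .$$

Since $\overline{C_I}\setminus C_I\subseteq Z_{r-1}$, the restriction map $b\mapsto(b_\sigma|_{C_I})_{\sigma\in T_I}$ sends $\mathcal J_{r-1}$ into $C_0(C_I)\otimes Q_I$. Its kernel is $\mathcal J_r$, by (5).

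This map is also onto. Indeed, $\mathcal J_{r-1}$ contains $C_c(C\setminus Z_{r-1})\cdot\mathcal A$, so no $\pi_{\sigma,\nu}$ with $\sigma\in T_I$ and $\nu\in C_I$ vanishes on it. Inequivalent irreducible representations that do not vanish on an ideal remain irreducible and inequivalent on that ideal. So (C) applies, and

$$\mathcal J_{r-1}/\mathcal J_r\cong C_0(C_I)\otimes Q_I .$$

By the definition of $\rho_{\sigma,\nu}$, the map induced by $\alpha$ on these subquotients is $\mathrm{id}\otimes m_I$. Here $m_I\colon Q'_I\to Q_I$ is the action on the spaces $H_\sigma$ by multiplication and translation. By the imprimitivity theorem for compact groups,

$$Q'_I\cong\bigoplus_{\tau\in\widehat{K_I}}\mathcal K(\operatorname{Ind}_{K_I}^K\tau).$$

As a representation of $Q_I'$, the space $H_\sigma$ is the sum of $[\sigma:\tau]$ copies of each $\operatorname{Ind}_{K_I}^K\tau$. So $m_I$ sends a rank-one projection in the $\tau$-summand to a projection whose $\sigma$-component has rank $[\sigma:\tau]$. In other words,

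$$K_0(m_I)=\operatorname{mult}_{M_I}.$$

Both $Q'_I$ and $Q_I$ have $K_1=0$, and $C_I$ is homeomorphic to a Euclidean space. Hence *the map on the $r$-th subquotients is a $K$-equivalence if and only if $\operatorname{mult}_{M_{I_r}}$ is an isomorphism.*

By hypothesis this holds for $r\ge2$. The five lemma and descending induction on $r$ show that $\mathcal J'_1\to\mathcal J_1$ is a $K$-equivalence. By the five lemma again, $\alpha$ is a $K$-equivalence if and only if $\mathcal J'_0/\mathcal J'_1\to\mathcal J_0/\mathcal J_1$ is one. That happens exactly when $\operatorname{mult}_{M_S}=\operatorname{mult}_G$ is an isomorphism. ∎

**Proof of the Theorem.** Assume (ii). Proposition 3 shows that $\alpha$ is a $K$-equivalence for every $G$, and Proposition 2 gives (i).

Assume (i), and argue by induction on $\dim G$. For $I\subsetneq S$ we have $\dim M_I<\dim G$, so $\operatorname{mult}_{M_I}$ is an isomorphism. (If $S$ is empty there is nothing to check.) By Proposition 2, $\alpha$ is a $K$-equivalence. By Proposition 3, $\operatorname{mult}_G$ is an isomorphism. ∎

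## Appendix. The deformation form of (i)

Following Connes [Co, Prop. 9, p. 141], the paper [BHY] works with (i) in the form $K_*(C^*_r(\mathbf G))=0$, where $\mathbf G$ is the deformation defined below. We check directly that this also says that $\alpha$ is a $K$-equivalence. A reader who takes this form as the definition can read this appendix in place of §4. The mapping cone description is modeled on [HR, CHR].

The deformation is $\mathbf G=\bigsqcup_{t\ge0}G_t$, where $G_t=G$ for $t>0$. It has global coordinates $(k,X,t)\in K\times\mathfrak s\times[0,\infty)$. These denote $k\exp(tX)\in G_t$ when $t>0$, and the product of $k$ and $X$ in $G_0$ when $t=0$. Haar measure on $G_t$ is $\Delta(tX)\,dk\,dX$, where $\Delta$ is the Jacobian of the Cartan decomposition and $\Delta(0)=1$.

A function $f\in C_c^\infty(\mathbf G)$ thus defines elements $f_0\in C^*(G_0)$ and $f_t\in\mathcal A$ for $t>0$. The algebra $C^*_r(\mathbf G)$ is the completion of $C_c^\infty(\mathbf G)$ in the norm $\sup_t\|f_t\|$.

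**Proposition 4.** *The algebra $C^*_r(\mathbf G)$ is isomorphic to the mapping cone*

$$\operatorname{Cone}(\alpha)=\{(a,b)\in C^*(G_0)\oplus C_0([0,\infty),\mathcal A): b(0)=\alpha(a)\}.$$

*In particular, its $K$-theory vanishes if and only if $\alpha$ is a $K$-equivalence.*

*Proof.* The faces are cones, and the unitaries in (5) do not depend on $\nu$. So the formula $(\delta_tb)_\sigma(\nu)=b_\sigma(\nu/t)$ defines a continuous family of automorphisms $\delta_t$ of $\mathcal A$, for $t>0$.

We claim that $\delta_tf_t\to\alpha(f_0)$ as $t\to0$. By density we may take $f\in C_c^\infty(\mathbf G)$ to be left and right $K$-finite. By (3), only finitely many $\sigma$ and finitely many matrix entries are then involved. We have

$$(\delta_tf_t)_\sigma(\nu)=\int_K\int_{\mathfrak s}f(k,X,t)\,\pi_{\sigma,\nu/t}(k\exp tX)\,\Delta(tX)\,dX\,dk .$$

By (1) and (2), $\pi_{\sigma,\nu/t}(\exp tX)$ converges strongly to the action of $X\in G_0$ in $\rho_{\sigma,\nu}$, uniformly for bounded $\nu$ and $X$. So the integral converges to $\rho_{\sigma,\nu}(f_0)$, uniformly for bounded $\nu$.

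To handle large $\nu$, note that for $Y\in\mathfrak g$ the vector field $tY$ extends smoothly to $\mathbf G$. This is because the substitution $Z=tX$ in the coordinates $k\exp Z$ turns $t\partial_Z$ into $\partial_X$. Hence $t^2\Omega f\in C_c^\infty(\mathbf G)$, and (6) gives

$$\big|t^2c_\sigma-|\nu|^2\big|\;\|(\delta_tf_t)_\sigma(\nu)\|\le\text{const}.$$

So these functions vanish at infinity uniformly for $0<t\le1$. This proves the claim.

It follows that $f\mapsto(f_0,\ t\mapsto\delta_tf_t)$ is an isometric $*$-homomorphism from $C^*_r(\mathbf G)$ to $\operatorname{Cone}(\alpha)$. Its image contains the ideal $C_0((0,\infty),\mathcal A)$ and maps onto the quotient $C^*(G_0)$. It is therefore onto. ∎
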